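\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cW}{\mathcal W}
\newcommand{\cF}{\mathcal F}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\title{Minkowski's question mark measure belongs to the Nevai class}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove the conjecture that the Jacobi matrix entries of Minkowski's question mark measure converge, and that they do so at a power--law rate. We also find the exact rate in the Ullman--Stahl--Totik regularity of this measure and the exact order of the mean square deviation of the entries from their limit.

{\em keywords: Minkowski question mark function; Nevai class; Christoffel functions; M\"obius Iterated Function Systems}\\
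{\em MATH Subj. Class. 42C05; 47B36; 31A15; 11B57; 28A80}
\end{abstract}

\section{Introduction and statement of the main results}

Minkowski's question mark function \cite{minko} is the increasing homeomorphism of $[0,1]$ that takes the value
\[
 ?(x)=2\sum_{j\ge1}(-1)^{j+1}2^{-(n_1+\cdots+n_j)}
\]
at the point with continued fraction $x=[n_1,n_2,\ldots]$. Its derivative vanishes almost everywhere \cite{salem}. The probability measure $\mu$ with distribution function $?(x)$ is therefore singular continuous, although its support is the whole interval.

Let $p_n(x)=\gamma_nx^n+\cdots$, with $\gamma_n>0$, be the orthonormal polynomials of $\mu$. Since $\mu$ is symmetric about $1/2$, they satisfy
\[
 xp_n=a_{n+1}p_{n+1}+\tfrac12p_n+a_np_{n-1},\qquad \gamma_n=(a_1\cdots a_n)^{-1}.
\]
The measure is {\em regular} in the sense of Ullman--Stahl--Totik \cite{stahl} if $\gamma_n^{1/n}\to4$. It belongs to the {\em Nevai class} if $a_n\to1/4$. This second property is much stronger: it is equivalent to ratio asymptotics of the polynomials, while regularity gives only root asymptotics.

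Dresse and Van Assche \cite{dresse} asked whether $\mu$ has these properties. On numerical grounds, Mantica \cite{minkio} conjectured both, and also a bound $|a_n-1/4|<An^{-B}$ for some $A,B>0$. Regularity was proved in \cite{ust}. It was extended to classes of invariant measures by Mantica and Totik \cite{mt} and by Okamura \cite{okamura}, who also records the consequence that $a_n\to1/4$ in the Ces\`aro sense. These results allow large deviations of $a_n$ along a sparse set of indices. Rakhmanov's theorem \cite{rakh} cannot exclude such deviations, since it requires an almost everywhere positive density. Our main result settles both remaining conjectures.

\begin{theorem}\label{teo-1}
Minkowski's question mark measure belongs to the Nevai class. More precisely, there is a constant $C$ such that
\[
 |a_n-\tfrac14|\le C\,n^{-1/30}(\log n)^{5/4},\qquad n\ge2.
\]
\end{theorem}

We also obtain the sharp form of regularity and the sharp order of convergence in mean square.

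\begin{theorem}\label{teo-2}
There are constants $c,C>0$ such that, for all large $n$,
\[
 c\log^2n\le\log\gamma_n-n\log4-\tfrac32(\log4)^{2/3}n^{1/3}\le C\log^2n .
\]
\end{theorem}

\begin{theorem}\label{teo-3}
There are constants $c,C>0$ such that, for all large $n$,
\[
 c\log^2n\le\sum_{k=1}^n(a_k-\tfrac14)^2\le C\log^2n .
\]
\end{theorem}

We now outline the proofs. Section \ref{sec-ifs} concerns the M\"obius Iterated Function System (IFS) that generates $\mu$. In {\bf Lemma \ref{lem-coll}} we show that {\em different branches of the IFS rarely have nearly equal derivatives}. This count is in the spirit of the method of Kaufman \cite{kaufman} and Queff\'elec--Ramar\'e \cite{qr}, which underlies the Fourier decay of $\mu$ \cite{jordan}.

In Section \ref{sec-circle} we move to the unit circle. {\bf Lemma \ref{lem-rakh}} states that {\em one large recurrence coefficient forces the reproducing kernel to grow inside the disc over a short range of degrees}. It adapts the use of H\"older's inequality in proofs of Rakhmanov's theorem \cite{rakh,mnt85}. {\bf Proposition \ref{prop-size}} shows that {\em the total growth of the kernel is small}.

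In Section \ref{sec-nevai}, {\bf Lemma \ref{lem-comp}} shows that {\em an IFS map transports the kernel of degree $n$ to a kernel whose degree is $n$ times the derivative of the map}. Its proof localizes an extremal polynomial by a rapidly decreasing factor, a classical device \cite{mnt91}. A large coefficient is thus copied into growth over many different ranges of degrees, more than Proposition \ref{prop-size} allows. This proves {\bf Theorem \ref{teo-1}}. Section \ref{sec-sharp} proves {\bf Theorems \ref{teo-2} and \ref{teo-3}}, using the Mhaskar--Rakhmanov--Saff method \cite{saff} and a case of the Killip--Simon sum rule \cite{ks}.

Singular continuous measures in the Nevai class were constructed by Lubinsky \cite{doron}. The interest of Theorem \ref{teo-1} is that $\mu$ is a classical measure, whose recurrence coefficients are controlled here through its self--similarity. In Theorem \ref{teo-2}, the term $n^{1/3}$ comes from the extreme thinness of $\mu$ at the two endpoints; see \cite{bks} for related estimates for measures with deep zeros. The term of order $\log^2n$ comes from the remaining rational points.

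We do not determine the best pointwise exponent, and $1/30$ is unlikely to be optimal. By Theorem \ref{teo-3}, the bound $|a_n-1/4|=O(n^{-B})$ is false for $B=1/2$, while for each $B<1/2$ it holds outside a set of indices of density zero. Whether that exceptional set can be removed remains open.

Throughout, $\lambda$ is Lebesgue measure, $\beta=\log2$, and $n$ is large. The constants $C$, and those implied by $O$, $\lesssim$ and $\asymp$, are absolute.

\section{M\"obius IFS and Stern--Brocot intervals}\label{sec-ifs}

We recall the formalism of \cite[Sections 2 and 3]{ust}. Let $M_0(y)=y/(1+y)$ and $M_1(y)=1/(2-y)$. For a binary word $\sigma$ of length $|\sigma|$, put $M_\sigma=M_{\sigma_1}\circ\cdots\circ M_{\sigma_{|\sigma|}}$ and $I_\sigma=M_\sigma([0,1])$. The identities $?(M_i(y))=(?(y)+i)/2$ give
\begin{equation}\label{eq-self}
 \mu(M_\sigma(E))=2^{-|\sigma|}\mu(E)\quad\text{for Borel sets }E\subset[0,1].
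\end{equation}
We have $I_\sigma=[p/q,\hat p/\hat q]$ with $\hat pq-p\hat q=1$, and
\[
 \lambda(I_\sigma)=\frac1{q\hat q},\qquad M_\sigma'(y)=D_\sigma(y)^{-2},\qquad D_\sigma(y)=q(1-y)+\hat qy .
\]
Appending $0$ or $1$ to $\sigma$ changes $(q,\hat q)$ into $(q,q+\hat q)$ or $(q+\hat q,\hat q)$. Hence $|\sigma|<\max(q,\hat q)$. By Euclid's algorithm, $\sigma\mapsto(q,\hat q)$ is a bijection onto the pairs of coprime positive integers. In particular, every interval between two Farey neighbors in $[0,1]$ is an $I_\sigma$.

The words $0^k1$, $k\ge1$, have $M_{0^k1}(y)=1/(k+2-y)$. Their intervals $[\frac1{k+2},\frac1{k+1}]$ partition $(0,\frac12]$. Here and below, partitions are understood up to countable sets.

\begin{lemma}\label{lem-farey}
For an integer $H\ge2$, let $\cW_H$ be the set of words with $q,\hat q\le H$, and let $\cF_H$ be its subset where $q+\hat q>H$. The intervals $I_\tau$, $\tau\in\cF_H$, partition $[0,1]$ and have length at most $1/H$. Moreover,
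\[
 \sum_{\tau\in\cF_H}(|\tau|+1)\lambda(I_\tau)=\sum_{\tau\in\cW_H}\lambda(I_\tau)\asymp\log^2H .
\]
\end{lemma}
{\em Proof.} The set $\cW_H$ is a finite tree in which each word has two children or none, and $\cF_H$ is its set of leaves. On a leaf, $q\hat q\ge q+\hat q-1\ge H$. Both sums equal the integral of $\#\{\tau\in\cW_H:x\in I_\tau\}$. The second is $\sum1/(q\hat q)$ over coprime pairs $q,\hat q\le H$. Dropping coprimality multiplies it by a factor between $1$ and $\sum_j j^{-2}$. $\Box$

\medskip
For a word $\tau$ put $q_\tau=\min(q,\hat q)$. For $k\ge1$ and $z\in[0,1]$ put
\[
 h_k(z)=(k+2-z)^{-1}(k+1-z)^{-1/2}.
\]
Then $h_k\asymp k^{-3/2}$ and $0<(\log h_k)'\le1$.

\begin{lemma}\label{lem-coll}
For $Q\ge2$ there is a set of words $\cT$ whose intervals partition $[0,1]$, such that $Q\le q_\tau\le D_\tau(y)\le2q_\tau$ for $\tau\in\cT$, $y\in[0,1]$, and
\begin{equation}\label{eq-tail}
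 \sum_{\tau\in\cT,\ q_\tau\ge R}q_\tau^{-2}\le4Q/R\qquad(R\ge Q).
\end{equation}
Fix $k\ge1$ and $0<\eta\le1$. Set $\Lambda_\tau(y)=\log h_k(M_\tau(y))-2\log D_\tau(y)$ and $E_{\tau\upsilon}=\{y\in[0,1]:|\Lambda_\tau(y)-\Lambda_\upsilon(y)|\le\eta\}$. Then, for $R\ge Q$,
\begin{equation}\label{eq-coll}
 \sum_{\tau,\upsilon\in\cT,\ q_\tau,q_\upsilon\le R}q_\tau^{-2}q_\upsilon^{-2}\lambda(E_{\tau\upsilon})\lesssim Q^{-2}+\eta\log R .
\end{equation}
\end{lemma}
{\em Proof.} Let $s_i$ be the denominators of the convergents of an irrational $x$, and stop at the first $i$ with $s_i\ge Q$. The numbers that share the first $i$ partial quotients with $x$ fill an interval $I_\tau$ with $\{q,\hat q\}=\{s_i,s_i+s_{i-1}\}$. Let $\cT$ consist of these words. If $s_i\ge R$, then $x$ is within $1/(Rs_{i-1})$ of a fraction with denominator $s_{i-1}<Q$. Such points have measure at most $2Q/R$. Since $\lambda(I_\tau)\ge q_\tau^{-2}/2$, this proves (\ref{eq-tail}).

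Suppose that $E_{\tau\upsilon}$ is not empty. As $\log h_k$ oscillates by at most $1$, we have $q_\upsilon\asymp q_\tau$. Let $(q,\hat q)$ and $(r,\hat r)$ be the denominators of $\tau$ and $\upsilon$, and put $j=\hat qr-q\hat r$. On $[0,1]$,
\[
 \Lambda_\tau'-\Lambda_\upsilon'=-\frac{2j}{D_\tau D_\upsilon}+O(q_\tau^{-2}).
\]
When $|j|$ exceeds an absolute constant, this derivative has constant sign and modulus $\gtrsim|j|q_\tau^{-2}$. Hence $\lambda(E_{\tau\upsilon})\lesssim\eta q_\tau^2/|j|$. For the other values of $j$ we use $\lambda(E_{\tau\upsilon})\le1$.

Given $\tau$ and $j$, the possible pairs $(r,\hat r)$ differ by integer multiples of $(q,\hat q)$, so there are $O(1)$ of them. Also $|j|\lesssim R^2$. The sum in (\ref{eq-coll}) is therefore $\lesssim\sum_\tau q_\tau^{-2}(q_\tau^{-2}+\eta\log R)$, and (\ref{eq-tail}) finishes the proof. $\Box$

\section{Christoffel functions on the unit circle}\label{sec-circle}

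Put $x=X(\theta)=\sin^2(\theta/4)$ for $0\le\theta\le2\pi$, and let $\nu$ be the measure in $\theta$ that corresponds to $\mu$. We regard $\nu$ as a measure on the unit circle, and we identify functions of $x$ with $2\pi$--periodic functions of $\theta$. With $d(\theta)=\operatorname{dist}(\theta,2\pi\mathbb Z)$,
\[
 X'(\theta)=\tfrac12\sqrt{x(1-x)}\asymp d(\theta).
\]

Let $\varphi_j$ be the orthonormal polynomials of $\nu$, let $\varphi_j^*(z)=z^j\overline{\varphi_j(1/\bar z)}$, and let $\alpha_j\in(-1,1)$ be the Verblunsky coefficients, with $\alpha_{-1}=-1$. They are real because $\nu$ is even. We use the following standard facts \cite{simon}. The polynomial $\varphi_j^*$ has no zeros in the closed disc, $|\varphi_j|\le|\varphi_j^*|$ there, and
\begin{gather}
 \sqrt{1-\alpha_j^2}\;\varphi_{j+1}^*=\varphi_j^*-\alpha_jz\varphi_j,\label{eq-rec}\\
 |\varphi_j^*|^2-|\varphi_j|^2=(1-|z|^2)\sum_{l<j}|\varphi_l|^2,\label{eq-cd}\\
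 \int T\,d\nu=\frac1{2\pi}\int_0^{2\pi}\frac{T(\theta)}{|\varphi_j^*(e^{i\theta})|^2}\,d\theta .\label{eq-bs}
\end{gather}
The last formula holds for trigonometric polynomials $T$ of degree at most $j$.

The even measure associated with $\mu$ by $1-2x=\cos\vartheta$ is invariant under $\vartheta\mapsto\vartheta+\pi$, and $\nu$ is its image under $\vartheta\mapsto2\vartheta$. Its Verblunsky coefficients are thus $0,\alpha_0,0,\alpha_1,\ldots$, and the Geronimus relations \cite[Theorem 13.1.7]{simon} read
\begin{equation}\label{eq-ger}
 16a_n^2=(1-\alpha_{n-2})(1+\alpha_{n-1}),\qquad n\ge1 .
\end{equation}

For real $m>0$ and $\im\zeta\ge0$, define
\[
 K_m(\zeta)=\sum_{0\le j<m}|\varphi_j(e^{i\zeta})|^2,\qquad u_m=\log K_m .
\]
The kernel $K_m(\zeta)$ is the reciprocal of the Christoffel function: it is the maximum of $|P(e^{i\zeta})|^2$ over polynomials of degree less than $m$ with $\|P\|_{L^2(\nu)}=1$. The function $u_m$ is non--negative and non--decreasing in $m$. It is subharmonic in $e^{i\zeta}$, and so it is bounded by the Poisson integral $\mathcal Pu_m$ of its boundary values.

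\begin{lemma}\label{lem-rakh}
Let $L\ge2$ be an integer, $v\ge1/L$, and $\Delta=u_{n+L+1}-u_n$. Then
\[
 \alpha_n^2\le\int_0^{2\pi}\min\{1,\Delta(\theta+iv)\}\,d\theta .
\]
\end{lemma}
{\em Proof.} Denote by $\langle\cdot\rangle$ the mean over the circle $|z|=r=e^{-v}$. By (\ref{eq-rec}),
\[
 \varphi_n^*/\varphi_{n+1}^*=\sqrt{1-\alpha_n^2}\,/(1-\alpha_nB),\qquad B=z\varphi_n/\varphi_n^* .
\]
The function $B$ maps the disc into itself and vanishes at $0$. Littlewood's subordination principle and Parseval's identity give
\[
 \langle|1-\alpha_nB|^{-1}\rangle\le\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{|1-\alpha_ne^{i\theta}|}=\sum_{j\ge0}\binom{-1/2}{j}^2\alpha_n^{2j}\le(1-\alpha_n^2)^{-1/4}.
\]
The last step is a comparison of Taylor coefficients, based on $(j+\frac12)^2\le(j+1)(j+\frac14)$. For $k>n$, (\ref{eq-bs}) and the monotonicity of integral means give $\langle|\varphi_{n+1}^*/\varphi_k^*|^2\rangle\le1$. By H\"older's inequality,
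\begin{equation}\label{eq-hold}
 \langle|\varphi_n^*/\varphi_k^*|^{2/3}\rangle\le\langle|\varphi_n^*/\varphi_{n+1}^*|\rangle^{2/3}\le(1-\alpha_n^2)^{1/6}\le1-\alpha_n^2/6 .
\end{equation}
On the other hand, $1-r^2\ge1/L$. At each point of the circle, (\ref{eq-cd}) therefore yields
\begin{align*}
 \frac1L\sum_{k=n+1}^{n+L}|\varphi_k^*|^2&\le(1-r^2)K_{n+L+1}+\frac{K_{n+L+1}-K_n}L\\
 &\le(1-r^2)K_n(2e^\Delta-1)\le e^{2\Delta}|\varphi_n^*|^2 .
\end{align*}
By convexity, the average of $|\varphi_n^*/\varphi_k^*|^{2/3}$ over these $k$ is at least $e^{-2\Delta/3}\ge1-\min\{1,\Delta\}$. Comparison with (\ref{eq-hold}) gives $\alpha_n^2\le6\langle\min\{1,\Delta\}\rangle$. $\Box$

\begin{proposition}\label{prop-size}
There is a function $g_n\ge0$ such that, for real $\theta$,
\begin{equation}\label{eq-size}
 u_n(\theta)\le\frac\beta{x(1-x)}+g_n,\qquad\int_0^1\frac{g_n\,dx}{(x(1-x))^{3/4}}\lesssim\log^2n .
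\end{equation}
In particular, $\int_0^{2\pi} g_n\,d\theta\lesssim\log^2n$. Moreover, for $0<v\le2n^{-1/3}$,
\begin{equation}\label{eq-pois}
 u_n(\theta+iv)\le Cd(\theta)^{-2}+\mathcal Pg_n(\theta+iv).
\end{equation}
\end{proposition}
{\em Proof.} On the real axis $K_n$ is a trigonometric polynomial of degree less than $n$, and $\int K_n\,d\nu=n$. Hence, on every arc $J$,
\begin{equation}\label{eq-min}
 \min_Ju_n\le\log(n/\nu(J)).
\end{equation}
Let $U$ be the maximum of $u_n$ on the real axis. By Bernstein's inequality, $u_n\ge U-\log2$ on an arc of length $1/n$. The image of this arc under $X$ contains some $I_\tau$ with $\tau\in\cF_H$ and $H\asymp n^2$. As $|\tau|<H$, (\ref{eq-min}) gives the crude bound $U\lesssim n^2$. The circle splits into at most $2n$ arcs on which $K_n$ is monotone, so the total variation of $u_n$ is $O(n^3)$.

Now take $H=n^3$ and partition $(0,\frac12]$ into the intervals $I=I_{0^k1\tau}$, with $k\ge1$ and $\tau\in\cF_H$. On $I$ define
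\[
 g_n=\log n+\beta|\tau|+\operatorname{osc}_Iu_n ,
\]
and extend $g_n$ to $[\frac12,1)$ by symmetry. Since $\mu(I)=2^{-k-1-|\tau|}$ and $k+1\le1/x$ on $I$, the first part of (\ref{eq-size}) follows from (\ref{eq-min}). Also
\[
 \int_I(x(1-x))^{-3/4}dx\lesssim k^{-5/4}\lambda(I_\tau)\le1/H .
\]
By Lemma \ref{lem-farey}, the integral in (\ref{eq-size}) is $\lesssim\log n+\log^2H+n^3/H\lesssim\log^2n$.

We next improve the bound on $U$. With $\delta=n^{-1/3}$, (\ref{eq-size}) gives $\int_0^{2\pi}u_n\,d\theta\le C/\delta+2\delta U$. A polynomial of degree less than $n$ satisfies $\max_{|z|=1}|P|\le e^{nv}\max_{|z|=e^{-v}}|P|$. Thus, for $0<v\le1$,
\[
 U\le2nv+\max_\theta\mathcal Pu_n(\theta+iv)\le2nv+Cv^{-1}(1/\delta+\delta U).
\]
Taking $v=2C\delta$ yields $U\lesssim n^{2/3}$. Consequently, on the real axis,
\[
 u_n\le C\min\{n^{2/3},d^{-2}\}+g_n .
\]
The minimum has integral $O(n^{1/3})$ over a period, and it is at most $4d(\theta)^{-2}$ within distance $d(\theta)/2$ of $\theta$. Beyond that distance the Poisson kernel is $O(vd(\theta)^{-2})$. This proves (\ref{eq-pois}). $\Box$

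\section{Proof of convergence of the Jacobi matrix entries}\label{sec-nevai}

We first describe the IFS in the variable $\theta$. The function $X$ maps the strip $0<\re\zeta<2\pi$ conformally onto $\mathbb C\setminus((-\infty,0]\cup[1,\infty))$, and $M_\sigma$ maps this slit plane into itself. Therefore $\psi_\sigma=X^{-1}\circ M_\sigma\circ X$ is univalent in the strip. By Koebe's distortion theorem, uniformly in $\sigma$ and $0<t<2\pi$,
\begin{equation}\label{eq-koebe}
 |\psi_\sigma'(\zeta)/\psi_\sigma'(t)-1|\lesssim|\zeta-t|/d(t)\qquad(|\zeta-t|\le d(t)/2).
\end{equation}
By (\ref{eq-self}), $\nu(\psi_\sigma(E))=2^{-|\sigma|}\nu(E)$ for Borel sets $E\subset(0,2\pi)$. With $y=X(t)$, the chain rule gives
\begin{equation}\label{eq-der}
 \psi_{0^k1\tau}'(t)=\sqrt{y(1-y)}\;h_k(M_\tau(y))\,D_\tau(y)^{-2}.
\end{equation}

In this section we put
\[
 \eps=n^{-1/15},\qquad V=\eps^5=n^{-1/3},\qquad A=C_0\eps^{-2},
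\]
where $C_0\ge2$ is a large absolute constant. Call $\theta\in\mathbb R$ {\em tame} if $u_{2n}\le A$ in the truncated cone $\{\theta'+iv:|\theta'-\theta|\le2v\le2V\}$. By (\ref{eq-pois}), $\theta$ is tame when $d(\theta)\ge\eps$ and the non--tangential maximal function of $\mathcal Pg_{2n}$ at $\theta$ is at most $\eps^{-2}$. By the weak type $(1,1)$ inequality, the points of a period that are not tame have measure $\lesssim\eps+\eps^2\log^2n\lesssim\eps$.

Call $\theta$ {\em good} if $d(\theta)\ge\eps$ and tame points fill at least nine tenths of every interval centered at $\theta$. By the Hardy--Littlewood inequality, the points of a period that are not good also have measure $O(\eps)$.

\begin{lemma}\label{lem-comp}
Let $t\in\mathbb R$ and $0<W\le1$. Let $\psi$ be holomorphic near the disc $|\zeta-t|\le W$ and real on the real axis, with $s=\psi'(t)>0$. Assume that
\begin{enumerate}
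\item $|\psi'/s-1|\le\kappa\le1/10$ in the disc, $2sW\le V$, and $\psi(t)$ is good;
\item $\nu(\psi(E))=\chi\nu(E)$ for Borel sets $E\subset[t-W,t+W]$, where $0<\chi\le e^{2A}$;
\item $0<N\le2n$ and $m\ge(1+\kappa)sN+25A/W$.
\end{enumerate}
Then, whenever $\im\zeta_0>0$ and $|\zeta_0-t|\le W/A$,
\[
 u_m(\zeta_0)\ge u_N(\psi(\zeta_0))+\log\chi-C\big(A|\zeta_0-t|/W+e^{-A}\big).
\]
\end{lemma}
{\em Proof.} Since $\psi(t)$ is good, the values $w\in[0,W]$ for which one of $\psi(t\pm w)$ is not tame have measure at most $0.22W/0.9<W/2$. Choose $w\in[W/2,W]$ for which both points are tame. Let $J=[t-w,t+w]$, and let $\Gamma_\pm$ be the upper and lower semicircles with diameter $J$.

In the disc, $|\im\psi(\zeta)|\le(1+\kappa)s|\im\zeta|\le V$. If $\zeta\in\Gamma_+$ and $t'$ is the nearer endpoint of $J$, then
\[
 |\re(\zeta-t')|\le\im\zeta,\qquad|\psi(\zeta)-\psi(t')-s(\zeta-t')|\le\kappa s|\zeta-t'|.
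\]
Hence $\psi(\zeta)$ lies in the cone at $\psi(t')$, and $u_N\circ\psi\le A$ on $\Gamma_+$.

Let $P$ be the extremal polynomial for $K_N(\psi(\zeta_0))$, with $\|P\|_{L^2(\nu)}=1$. Then $|P(e^{i\psi})|\le e^{A/2}$ on $\Gamma_+$. The same bound for the reversed polynomial gives $|P(e^{i\psi})|\le e^{A/2+N|\im\psi|}$ on $\Gamma_-$. With $z=(\zeta-t)/w$, define
\[
 G(\zeta)=P(e^{i\psi(\zeta)})\,(1-z^2)\exp(-3Az^2+6iAz).
\]
If $|z|=1$ and $b=\im z$, then $|1-z^2|=2|b|$, and the exponent has real part $-3A+6A(b^2-b)$. By the third assumption,
\[
 |G(\zeta)|\le\frac{2|\im\zeta|}w\,e^{-2A}\times
 \begin{cases}1&\text{on }\Gamma_+,\\ e^{(m-1)|\im\zeta|}&\text{on }\Gamma_-.\end{cases}
\]

Let $c_j=\frac1{2\pi}\int_JG(\theta)e^{-ij\theta}d\theta$. Move the contour to $\Gamma_+$ when $j<0$ and to $\Gamma_-$ when $j\ge m$. Since $\sum_{l\ge1}e^{-ly}\le1/y$ for $y>0$, we obtain
\begin{equation}\label{eq-four}
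 \sum_{j<0}|c_j|+\sum_{j\ge m}|c_j|\le2e^{-2A}.
\end{equation}
On the unit circle, the polynomial $R(e^{i\zeta})=\sum_{0\le j<m}c_je^{ij\zeta}$ thus differs by at most $2e^{-2A}$ from the continuous function $G\mathbf 1_J$. On $J$ we have $|G|\le|P(e^{i\psi})|$, so the second assumption gives
\begin{equation}\label{eq-norm}
 \|R\|_{L^2(\nu)}\le\chi^{-1/2}+2e^{-2A}\le\chi^{-1/2}(1+2e^{-A}).
\end{equation}
Closing the contour with $\Gamma_+$ and taking the residue at $\zeta_0$, we also get
\[
 \sum_{j\ge0}c_je^{ij\zeta_0}=\frac1{2\pi}\int_J\frac{G(\theta)\,d\theta}{1-e^{i(\zeta_0-\theta)}}=G(\zeta_0)+O(e^{-2A}).
\]
By (\ref{eq-four}), $R(e^{i\zeta_0})=G(\zeta_0)+O(e^{-2A})$. Finally,
\[
 |G(\zeta_0)|\ge K_N(\psi(\zeta_0))^{1/2}e^{-CA|\zeta_0-t|/W}\gtrsim1 .
\]
The lemma follows from (\ref{eq-norm}) and $K_m(\zeta_0)\ge|R(e^{i\zeta_0})|^2/\|R\|_{L^2(\nu)}^2$. $\Box$

\medskip\noindent
{\em Proof of Theorem \ref{teo-1}.} By (\ref{eq-ger}), it suffices to prove that
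\begin{equation}\label{eq-goal}
 \alpha_n^2\lesssim\eps(\log n)^{5/2}.
\end{equation}
Let $\eta=\eps^2$, $L=\lceil\eta n\rceil$ and $\Delta=u_{n+L+1}-u_n$. Lemma \ref{lem-rakh} and the symmetry of $\nu$ give
\begin{equation}\label{eq-start}
 \alpha_n^2\le2L\int_{1/L}^{2/L}\int_0^\pi\min\{1,\Delta(\theta+iv)\}\,d\theta\,dv .
\end{equation}

{\em First step: discarding a small set.}
Take $\cT$ from Lemma \ref{lem-coll} with $Q=1/\eps$. Almost every $\theta\in(0,\pi)$ can be written uniquely as $\theta=\psi_\sigma(t)$, where $\sigma=0^k1\tau$, $k\ge1$ and $\tau\in\cT$. By (\ref{eq-der}),
\begin{equation}\label{eq-s}
 s:=\psi_\sigma'(t)\asymp d(t)\,k^{-3/2}q_\tau^{-2}\lesssim\eps^2 .
\end{equation}
Call $\theta$ {\em admissible} if
\[
 \theta\text{ and }t\text{ are good},\qquad k\le\eps^{-2},\qquad q_\tau\le\eps^{-2},\qquad s\ge\eps^5 .
\]
Since $d\theta=s\,dt$, it follows from (\ref{eq-s}) and (\ref{eq-tail}) that the first three conditions fail on a set of measure $O(\eps)$. Dyadic summation of (\ref{eq-tail}) gives $\sum_{\tau\in\cT}q_\tau^{-4/3}\lesssim Q^{2/3}$. When $s<\eps^5$ we have $s\le\eps^{5/3}s^{2/3}$. The last condition therefore removes a further set of measure
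\[
 \lesssim\eps^{5/3}\sum_{k\le\eps^{-2}}k^{-1}\sum_{\tau\in\cT}q_\tau^{-4/3}\lesssim\eps\log n .
\]
Thus the points that are not admissible contribute $O(\eps\log n)$ to (\ref{eq-start}).

{\em Second step: transporting the growth of the kernel.}
Let $\theta$ be admissible, and let $\xi=\theta+iv$ with $1/L\le v\le2/L$. In the disc of radius $V$ about $t$, (\ref{eq-koebe}) gives $\psi_\sigma'/s=1+O(\eps^4)$. Hence $\psi_\sigma^{-1}$ is defined in the disc of radius $sV/2$ about $\theta$, with derivative $s^{-1}(1+O(\eps^4))$. This disc contains $\xi$, and $\zeta=\psi_\sigma^{-1}(\xi)$ satisfies
\begin{equation}\label{eq-height}
 |\zeta-t|\asymp\im\zeta\asymp1/(sL)\lesssim\eps^8 .
\end{equation}
Our choice of parameters gives
\[
 \frac{A|\zeta-t|}V\asymp\frac{A|\xi-\theta|}{sV}\lesssim\eps,\qquad\frac AV\lesssim\eps\,\eta sn,\qquad|\sigma|\le4\eps^{-2}\le2A .
\]
We can therefore apply Lemma \ref{lem-comp} to $\psi_\sigma$, with $W=V$ and $\chi=2^{-|\sigma|}$. We can also apply it to $\psi_\sigma^{-1}$, with $W=sV/2$ and $\chi=2^{|\sigma|}$. The results are
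\begin{align*}
 u_{sne^{2\eta}}(\zeta)&\ge u_{n+L+1}(\xi)-\beta|\sigma|-C\eps,\\
 u_n(\xi)&\ge u_{sne^{-2\eta}}(\zeta)+\beta|\sigma|-C\eps .
\end{align*}
Add these inequalities and use $\psi_\sigma'(\re\zeta)=s(1+O(\eps^4))$. We obtain $\Delta(\xi)\le\Delta_\sigma(\zeta)+C\eps$, where
\[
 \Delta_\sigma(\zeta)=u_{me^{3\eta}}(\zeta)-u_{me^{-3\eta}}(\zeta),\qquad m=n\psi_\sigma'(\re\zeta).
\]

For each $\sigma$, change variables from $\xi$ to $\zeta$ in (\ref{eq-start}). From now on we write $\zeta=t+iv$ and $y=X(t)$. By (\ref{eq-height}), the new domain lies in the region $d(t)\ge\eps/2$, $1/n\le v\le V$. By (\ref{eq-height}) and (\ref{eq-s}), on that domain
\[
 L|\psi_\sigma'(\zeta)|^2\,dt\,dv\lesssim\psi_\sigma'(t)\,dt\,\frac{dv}v\lesssim k^{-3/2}q_\tau^{-2}\,dy\,\frac{dv}v .
\]
Consequently,
\begin{equation}\label{eq-mid}
 \alpha_n^2\lesssim\eps\log n+\sum_{k\ge1}k^{-3/2}\int_{1/n}^VS_k(v)\,\frac{dv}v,
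\end{equation}
where
\[
 S_k(v)=\int_{d(t)\ge\eps/2}\ \sum_{\tau\in\cT,\ q_\tau\le\eps^{-2}}q_\tau^{-2}\min\{1,\Delta_{0^k1\tau}(t+iv)\}\,dy .
\]

{\em Third step: summing over the ranges of degrees.}
Fix $k$, $t$ and $v$. For $j\in\mathbb Z$, let $N_j$ be the sum of $q_\tau^{-2}$ over those words in $S_k(v)$ for which
\[
 j\eta\le\log\big(n\psi_{0^k1\tau}'(t)\big)<(j+1)\eta .
\]
For each such word, $\min\{1,\Delta_{0^k1\tau}(t+iv)\}$ is at most
\[
 \delta_j=\min\{1,\ u_{e^{(j+4)\eta}}(t+iv)-u_{e^{(j-3)\eta}}(t+iv)\}.
\]
If $N_j\neq0$, then $e^{(j+4)\eta}\le2n$ by (\ref{eq-s}). Summing over these $j$ and telescoping, we get
\[
 \sum_j\delta_j^2\le\sum_j\delta_j\le7u_{2n}(t+iv).
\]
By (\ref{eq-der}), two words $\tau,\upsilon$ with the same index $j$ have $y\in E_{\tau\upsilon}$. Hence (\ref{eq-coll}) gives $\int\sum_jN_j^2\,dy\lesssim\eps^2\log n$. Since $dy\asymp d(t)\,dt$, (\ref{eq-pois}) gives
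\[
 \int_{d(t)\ge\eps/2}u_{2n}(t+iv)\,dy\lesssim\log(1/\eps)+\int_0^{2\pi}g_{2n}\,d\theta\lesssim\log^2n .
\]
The Cauchy--Schwarz inequality in $j$ and $y$ now yields $S_k(v)\lesssim\eps(\log n)^{3/2}$. Inserting this in (\ref{eq-mid}) proves (\ref{eq-goal}). $\Box$

\section{Proof of the sharp estimates}\label{sec-sharp}

The upper bounds in Theorems \ref{teo-2} and \ref{teo-3} come from Proposition \ref{prop-size}. The lower bounds need a polynomial that is large near many rational points.

\begin{lemma}\label{lem-T}
There is an even trigonometric polynomial $T\ge1$, of degree at most $\sqrt n$, such that $T\le e$ for $x\notin[\frac13,\frac23]$ and
\[
 \int T\,d\nu\le n,\qquad\int_{1/3\le X(\theta)\le2/3}\log T\,d\theta\gtrsim\log^2n .
\]
\end{lemma}
{\em Proof.} Let $H=\lfloor n^{1/16}\rfloor$. Consider the open arcs that correspond to $I_{01\tau}$, $\tau\in\cW_H$, and their reflections. There are at most $2H^2$ of them, all lying over $[\frac13,\frac23]$. Let $\phi$ be $\beta$ times the sum of their indicator functions. Then $0\le\phi\le H$, and $\int\phi\,d\theta\gtrsim\log^2H$ by Lemma \ref{lem-farey}. If the smallest arc containing a point comes from $\tau$, then $e^\phi=2^{|\tau|+1}$ at that point. Thus (\ref{eq-self}) gives $\int e^\phi d\nu\le1+H^2$.

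Replace the indicator of each arc $J$ by $\min\{1,H^3\operatorname{dist}(\theta,J^c)\}$. This gives a function $\phi_1$ with $0\le\phi_1\le\phi$, Lipschitz constant $O(H^5)$, and $\int(\phi-\phi_1)\,d\theta\lesssim1/H$. Its Fej\'er mean $f$ of degree $H^6$ satisfies $0\le f\le H$ and $|f-\phi_1|\le1$. The polynomial $T=(1+f/H^2)^{H^2}$ has degree at most $H^8$ and satisfies $f-\frac12\le\log T\le f$. All the assertions follow. $\Box$

\medskip\noindent
{\em Proof of Theorem \ref{teo-2}.} Put $r=1-2x=\cos(\theta/2)$ and $\Phi(r)=2\beta/(1-r^2)$, so that $2\Phi=\beta/(x(1-x))$. For $0<b<1$, let $\rho=\sqrt{1-b^2}$ and let $\omega_b$ be the arcsine probability measure on $[-\rho,\rho]$. Then $\int\Phi\,d\omega_b=2\beta/b$. Moreover, $\int\log|r-z|\,d\omega_b(r)\ge\log(\rho/2)$ for all $z$, with equality on $[-\rho,\rho]$. The function
\[
 F_n(b)=-\frac n2\log(1-b^2)+\frac{2\beta}b
\]
has its minimum at the point $b_n\asymp n^{-1/3}$ where $nb^3=2\beta\rho^2$, and
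\begin{equation}\label{eq-F}
 F_n(b_n)=\tfrac32(\log4)^{2/3}n^{1/3}+O(1).
\end{equation}

{\em Upper bound.} As a polynomial in $r$, $p_n$ has the parity of $n$. Hence $e^{in\theta/2}p_n(X(\theta))$ is a polynomial of degree $n$ in $e^{i\theta}$, of norm one in $L^2(\nu)$. It follows that $2\log|p_n|\le u_{n+1}$. Integrating against $\omega_b$ and using (\ref{eq-size}), we find
\[
 \log(4^{-n}\gamma_n)\le F_n(b)+\tfrac12\int g_{n+1}\,d\omega_b .
\]
Average over $b\in[b_n,b_n+n^{-1/2}]$. On this interval $F_n''=O(n)$, so $F_n(b)=F_n(b_n)+O(1)$. With $\varsigma=\sqrt{1-r^2}$, the density of $\omega_b$ is $\pi^{-1}(\varsigma^2-b^2)^{-1/2}$ where $\varsigma>b$. Its average is $O(\varsigma^{-1})$ for $\varsigma\ge3b_n$, and $O(n^{1/4}\varsigma^{-1/2})$ for $\varsigma<3b_n$. In both cases it is $O(\varsigma^{-3/2})$. By (\ref{eq-size}), the averaged integral of $g_{n+1}$ is $O(\log^2n)$, as required.

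{\em Lower bound.} Take $b=b_n$ and
\[
 Y(z)=\frac{4\beta}b\left(\frac1{(1-z^2)^2}+\frac{\rho^2}{2b^2(1-z^2)}\right).
\]
Let $\sqrt{z^2-\rho^2}$ be the branch asymptotic to $z$ at infinity. Near $z=\pm1$,
\[
 \frac z{\sqrt{z^2-\rho^2}}=\frac1b\Big(1+\frac{\rho^2}{2b^2}(1-z^2)\Big)+O\big((1-z^2)^2\big).
\]
Hence $\Phi'(z)-\sqrt{z^2-\rho^2}\,Y(z)$ has no poles. At infinity it is asymptotic to $2\beta\rho^2/(b^3z)=n/z$. It is therefore the Cauchy transform of the positive density $\varrho(t)=\pi^{-1}\sqrt{\rho^2-t^2}\,Y(t)$ on $[-\rho,\rho]$, which has mass $n$ and is $O(n^2)$.

It follows that $\int\log|r-t|\varrho(t)\,dt-\Phi(r)$ is constant on $[-\rho,\rho]$ and decreases with $|r|$ for $\rho<|r|<1$. Integration against $\omega_b$ shows that the constant is $-n\log2-F_n(b_n)$.

Choose $-\rho=t_0<\cdots<t_n=\rho$ so that $\varrho$ has mass one on each $[t_{j-1},t_j]$, and put $\Pi_n(r)=\prod_{j=1}^n(r-t_j)$. Let $|r|<1$. If $t_j\le r$, bound $\log|r-t_j|$ by the integral of $\log|r-t|\varrho(t)$ over $[t_{j-1},t_j]$. If $t_j>r$ and $j<n$, use $[t_j,t_{j+1}]$ instead. At most one factor and one interval remain unmatched. That factor has modulus at most $2$, and the integral over that interval is at least $-C\log n$, because $\varrho=O(n^2)$. Together with the trivial bound $|\Pi_n|\le2^n$, this gives
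\begin{equation}\label{eq-Pi}
 |\Pi_n|^2\le n^C4^{-n}e^{-2F_n(b_n)}\min\{e^{2\Phi},e^{Cn}\}.
\end{equation}
The integral of $e^{2\Phi}$ with respect to $\mu$ over $I_{0^k1}$ is at most $8$, and $\mu(I_{0^k1})=2^{-k-1}$. Summing over $k$, and using symmetry and Lemma \ref{lem-T}, we get
\begin{equation}\label{eq-int}
 \int\min\{e^{2\Phi},e^{Cn}\}\,T\,d\mu\lesssim n .
\end{equation}

Let $l=\lfloor\sqrt n\rfloor+1$. By the Fej\'er--Riesz theorem, $T=|S(e^{i\theta})|^2$ for a real polynomial $S$ of degree less than $l$, with no zeros in the closed disc and $S(0)>0$. Then
\[
 \log S(0)=\frac1{4\pi}\int_0^{2\pi}\log T\,d\theta\gtrsim\log^2n .
\]
The function $\tilde S=2\re(e^{-il\theta/2}S(e^{i\theta}))$ is a polynomial of degree $l$ in $r$, with leading coefficient $2^lS(0)$, and $\tilde S^2\le4T$. Thus
\[
 \frac{\Pi_{n-l}\,\tilde S}{(-2)^n\,2^lS(0)}
\]
is a monic polynomial of degree $n$ in $x$. Its norm in $L^2(\mu)$ is at least $1/\gamma_n$. By (\ref{eq-Pi}) and (\ref{eq-int}),
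\[
 \log(4^{-n}\gamma_n)\ge F_{n-l}(b_{n-l})+\log S(0)-C\log n .
\]
Since $(n-l)^{1/3}=n^{1/3}+O(1)$, the lower bound follows from (\ref{eq-F}). $\Box$

\medskip\noindent
{\em Proof of Theorem \ref{teo-3}.} By (\ref{eq-rec}), $\varphi_n^*(z)=\varphi_n^*(0)(1+c_nz+\cdots)$, where
\[
 \varphi_n^*(0)^{-2}=\prod_{j=0}^{n-1}(1-\alpha_j^2),\qquad c_n=\sum_{j=0}^{n-1}\alpha_j\alpha_{j-1}.
\]
Since $\log\varphi_n^*$ is holomorphic in the closed disc,
\[
 Z_n:=\frac1{2\pi}\int_0^{2\pi}(1-\cos\theta)\log|\varphi_n^*(e^{i\theta})|^2\,d\theta=2\log\varphi_n^*(0)-c_n .
\]
From (\ref{eq-ger}) we obtain the sum rule
\[
 \sum_{k=1}^n\big(16a_k^2-1-\log(16a_k^2)\big)=Z_n+1+\alpha_{n-1}+\log\frac{1-\alpha_{n-1}}2 .
\]
By (\ref{eq-goal}), the right side is $Z_n+O(1)$. By Theorem \ref{teo-1}, the terms on the left are comparable to $(a_k-\frac14)^2$. It remains to show that $Z_n\asymp\log^2n$.

On the circle, $\log|\varphi_n^*|^2\le u_{n+1}$ and $1-\cos\theta=8x(1-x)$. Hence (\ref{eq-size}) gives $Z_n\lesssim\log^2n$. For the converse, apply Jensen's inequality to the probability measure $(1-\cos\theta)\,d\theta/2\pi$. Using (\ref{eq-bs}) and Lemma \ref{lem-T}, we find
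\[
 \frac1{2\pi}\int_0^{2\pi}(1-\cos\theta)\log T\,d\theta-Z_n\le\log\Big(2\int T\,d\nu\Big)\le\log(2n).
\]
The first integral is $\gtrsim\log^2n$, because $T\ge1$ everywhere and $1-\cos\theta\ge1$ for $x\in[\frac13,\frac23]$. Therefore $Z_n\gtrsim\log^2n$. $\Box$

\begin{thebibliography}{99}
\bibitem{bks} A. Borichev, A. Kononova, M. Sodin, Notes on the Szeg\H{o} minimum problem. I. Measures with deep zeroes, arXiv:1902.00874.
\bibitem{dresse} Z. Dresse, W. Van Assche, Orthogonal polynomials for Minkowski's question mark function, arXiv:1403.1374.
\bibitem{jordan} T. Jordan, T. Sahlsten, Fourier transforms of Gibbs measures for the Gauss map, {\em Math. Ann.} 364 (2016), 983--1023.
\bibitem{kaufman} R. Kaufman, Continued fractions and Fourier transforms, {\em Mathematika} 27 (1980), 262--267.
\bibitem{ks} R. Killip, B. Simon, Sum rules for Jacobi matrices and their applications to spectral theory, {\em Ann. of Math.} 158 (2003), 253--321.
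\bibitem{doron} D. S. Lubinsky, Singularly continuous measures in Nevai's class $M$, {\em Proc. Amer. Math. Soc.} 111 (1991), 413--420.
\bibitem{minkio} G. Mantica, Minkowski's question mark measure, arXiv:1603.05815.
\bibitem{ust} G. Mantica, Minkowski's question mark measure is UST--regular, arXiv:1610.09165 (October 2016).
\bibitem{mt} G. Mantica, V. Totik, Regularity of Minkowski's question mark measure, its inverse and a class of IFS invariant measures.
\bibitem{mnt85} A. M\'at\'e, P. Nevai, V. Totik, Asymptotics for the ratio of leading coefficients of orthonormal polynomials on the unit circle, {\em Constr. Approx.} 1 (1985), 63--69.
\bibitem{mnt91} A. M\'at\'e, P. Nevai, V. Totik, Szeg\H{o}'s extremum problem on the unit circle, {\em Ann. of Math.} 134 (1991), 433--453.
\bibitem{minko} H. Minkowski, Zur Geometrie der Zahlen, {\em Verhandlungen des III. Internationalen Mathematiker-Kongresses}, Heidelberg, 1904, 164--173.
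\bibitem{okamura} K. Okamura, Ullman--Stahl--Totik regularity for conjugacy measures, arXiv:2610.41422.
\bibitem{qr} M. Queff\'elec, O. Ramar\'e, Analyse de Fourier des fractions continues \`a quotients restreints, {\em Enseign. Math.} 49 (2003), 335--356.
\bibitem{rakh} E. A. Rakhmanov, On the asymptotics of the ratio of orthogonal polynomials. II, {\em Math. USSR Sb.} 46 (1983), 105--117.
\bibitem{saff} E. B. Saff, V. Totik, {\em Logarithmic Potentials with External Fields}, Springer, 1997.
\bibitem{salem} R. Salem, On some singular monotonic functions which are strictly increasing, {\em Trans. Amer. Math. Soc.} 53 (1943), 427--439.
\bibitem{simon} B. Simon, {\em Orthogonal Polynomials on the Unit Circle}, Parts 1 and 2, Amer. Math. Soc., 2005.
\bibitem{stahl} H. Stahl, V. Totik, {\em General Orthogonal Polynomials}, Cambridge University Press, 1992.
\end{thebibliography}
\end{document}
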